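# Nearsightedness Implies Exponentially Convergent Body-Order Approximations for Interacting Electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the potential energy landscape of a finite-range model of interacting electrons at positive temperature has exponentially convergent body-ordered approximations whenever the model is nearsighted. The interaction need not be weak, the temperature need not be high, and nearsightedness is required at a single length scale only. The approximation is the vacuum cluster expansion, which may itself diverge, multiplied by explicit geometric weights. The proof shows that nearsightedness excludes complex zeros of the partition function, and so extends a theorem of Dobrushin and Shlosman from classical to quantum systems. It also gives a polynomial-time algorithm for the free energy.

## 1. Introduction

Interatomic potentials replace the potential energy landscape (PEL) of an electronic structure model by a sum of simple terms. Schemes such as moment tensor potentials [1] and the atomic cluster expansion [2] rest on two assumptions. The first is that interactions are *local*. The second is that they have *low body-order*, meaning that

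$$
E(\boldsymbol u)\approx\sum_{K\subset\Lambda,\ |K|\le N}V_N(\boldsymbol u_K)\tag{1.1}
$$

for moderate $N$. Here $\Lambda$ is the set of atoms and $\boldsymbol u_K$ lists the positions and species of those in $K$.

Thomas, Chen and Ortner [3] proved that (1.1) converges exponentially in $N$ for tight-binding models. They approximate a function of the one-particle Hamiltonian by a polynomial. The idea also applies, with the effective potential as an additional input, to self-consistent models [3, 4]. It does not apply to correlated electrons, which have no one-particle Hamiltonian and whose many-body spectrum grows with the system.

Locality does have a formulation for correlated electrons, namely Kohn's principle of *nearsightedness* [5, 6]: a local property changes little under any perturbation outside a large ball, however strong. If the change is $e^{-cr}$ for a ball of radius $r$, then keeping all $N\sim r^d$ atoms of the ball gives (1.1) with error $\exp(-cN^{1/d})$. This bound expresses no reduction of dimension, since every atom within the cutoff is retained.

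The purpose of this paper is to show that the second assumption follows from the first. Our main results are as follows.

- Nearsightedness of a system and its subsystems implies (1.1) with error $e^{-cN}$, for energies, forces and local observables, in every dimension and at every positive temperature (Theorem 2.2).
- The potentials are those of the vacuum cluster expansion, multiplied by weights that depend only on the geometry of the cluster and on one length. Without the weights the expansion can diverge (Proposition 2.1).
- Under the same hypothesis, the partition function has no zeros for small complex perturbations of the interaction, uniformly in the size of the system (Theorem 2.3).

For classical lattice systems, the passage from spatial mixing to analyticity is due to Dobrushin and Shlosman [7]. Olivieri and Picco [8] obtained it from a finite-size condition by an expansion in large cells. Both arguments condition on the configuration along a surface, which is not possible for non-commuting Hamiltonians. Harrow, Mehraban and Soleimanifar [9] studied the quantum analogue. They derived the absence of zeros from decay of correlations for classical Hamiltonians, and left the quantum case open.

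To our knowledge, analyticity for non-commuting systems was previously available in one dimension [10], for special models, and in perturbative regimes such as high temperature [11] or weak interaction [12]. Mixing assumptions were known to give local indistinguishability of Gibbs states [13, 14]. This leads to the rate $\exp(-cN^{1/d})$ and to quasi-polynomial dependence on the accuracy, as in [15].

The new ingredient is a substitute for conditioning. We show that a complex linear functional which approximately satisfies the Kubo–Martin–Schwinger (KMS) condition in a ball is close to a combination of four Gibbs states with boundary conditions. Applying this inductively, we gain a small factor from each of many separated regions simultaneously. This converts decay in the diameter of a cluster into decay in its volume.

## 2. Results

### 2.1. Preliminaries

#### 2.1.1. Many-electron model

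Let $\Lambda$ be a finite set of atoms with positions $\boldsymbol r_\ell\in\mathbb R^d$ at mutual distance at least $1$. We write $B_r(\ell)$ for the set of atoms within distance $r$ of $\ell$. Each atom carries $N_{\rm b}$ spin orbitals.

For $Y\subset\Lambda$, let $\mathfrak A_Y$ be the algebra generated by the creation and annihilation operators of the atoms in $Y$, and let $\mathcal A_Y$ be its even part. An operator is *homogeneous* if it is even or odd. An *interaction* is a family $\Phi=(\Phi_K)_{\emptyset\ne K\subset\Lambda}$ with $\Phi_K\in\mathcal A_K$ and $\Phi_K=0$ if $\operatorname{diam}K>r_{\rm c}$, where $r_{\rm c}$ is a fixed range. We set

$$
\|\Phi\|=\max_K\|\Phi_K\|,\qquad \Phi(Y)=\sum_{K\subset Y}\Phi_K .
$$

**(MB)** *The Hamiltonian of the subsystem $Y$ is $H_Y=\sum_{K\subset Y}h_K$, where $h$ is a self-adjoint interaction. The term $h_K$ depends only on $\boldsymbol u_K$, is continuously differentiable in the positions, and satisfies $\|h_K\|+\|\nabla h_K\|\le h_0$.*

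The chemical potential is included in the one-centre terms. The class contains finite-range two- and three-centre tight-binding models, together with Hubbard, Hund and inter-site interactions of any strength.

Fix $0<\beta<\infty$ and let $\operatorname{tr}$ be the normalised trace. We define

$$
\langle A\rangle_H=\frac{\operatorname{tr}(Ae^{-\beta H})}{\operatorname{tr}e^{-\beta H}},\qquad Z_Y=\operatorname{tr}e^{-\beta H_Y},\qquad G(Y)=-\beta^{-1}\log\big(2^{N_{\rm b}|Y|}Z_Y\big).
$$

Thus $G(Y)$ is the grand potential of the atoms $Y$ in vacuum, and $G(\Lambda)$ is the PEL.

A *local observable* at $\ell$ is a function $O_\ell(Y)=\langle \Psi(Y)\rangle_{H_Y}$, where $\Psi$ is an interaction with $\|\Psi\|\le h_0$ and $\Psi_K=0$ for $\ell\notin K$. Up to normalisation, examples are the charge, the double occupancy and the internal site energy.

#### 2.1.2. Nearsightedness

Throughout, $p=(d+1)^2$. The following condition refers to one radius $r$.

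**(NS)** *For all $\ell\in Y\subset\Lambda$, all self-adjoint $W\in\mathcal A_{Y\setminus B_{2r}(\ell)}$ and all $A\in\mathcal A_{Y\cap B_r(\ell)}$,*

$$
\big|\langle A\rangle_{H_Y+W}-\langle A\rangle_{H_Y}\big|\le r^{-p}\|A\|.\tag{2.1}
$$

As in [6], the size of $W$ is unrestricted. It plays the role of an arbitrary boundary condition. As in the classical theory, the condition is imposed on subsystems as well. If the left side of (2.1) decays exponentially in $r$, then (NS) holds for all large $r$.

### 2.2. Vacuum cluster expansion

The vacuum potentials are

$$
V(\boldsymbol u_K)=\sum_{Y\subset K}(-1)^{|K\setminus Y|}G(Y),\qquad\text{so that}\qquad G(\Lambda)=\sum_{K\subset\Lambda}V(\boldsymbol u_K).\tag{2.2}
$$

They vanish unless $K$ is connected by steps of length at most $r_{\rm c}$. We define $V^O_\ell(\boldsymbol u_K)$ in the same way from $O_\ell$.

Truncating (2.2) at $|K|\le N$ is widely held to be a poor approximation; see [3, §2.2]. It can fail even in a simple nearsighted system.

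**Proposition 2.1.** *There is a family of periodic chains $\Lambda$ satisfying (MB), and (NS) for all large $r$, for which the limits*

$$
a_N=\lim_{|\Lambda|\to\infty}|\Lambda|^{-1}\sum_{|K|=N}V(\boldsymbol u_K)
$$

*satisfy $\limsup_N|a_N|^{1/N}>1$.*

### 2.3. Body-ordered approximation

We keep the vacuum potentials and change the order of summation. Partition $\mathbb R^d$ into half-open cubes of side $L$, called *cells*. Apply a uniformly random translation and orthogonal transformation to this grid, and put

$$
w_n(\boldsymbol r_K)=\mathbb P\big[\text{the atoms of }K\text{ occupy at most }n\text{ cells}\big].
$$

The weight $w_n$ is Lipschitz and invariant under isometries and permutations. It equals $1$ if $|K|\le n$. It vanishes if $|K|>N:=\nu n$, where $\nu\le C_dL^d$ bounds the number of atoms in a cell. Hence

$$
G_n=\sum_{K\subset\Lambda}w_n(\boldsymbol r_K)V(\boldsymbol u_K),\qquad O_{\ell,n}=\sum_{K\subset\Lambda}w_n(\boldsymbol r_K)V^O_\ell(\boldsymbol u_K)\tag{2.3}
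$$

have the form (1.1) with body-order at most $N$.

**Theorem 2.2.** *There is $r_0$, depending only on $d,N_{\rm b},r_{\rm c}$ and $\beta h_0$, with the following property. Suppose that (MB) holds and that (NS) holds for one $r\ge r_0$. Set $L=4r^{d+1}$. Then, for all $n\ge2^d$,*

$$
|G(\Lambda)-G_n|\le\beta^{-1}|\Lambda|\,e^{-n},\qquad |O_\ell(\Lambda)-O_{\ell,n}|\le2h_0r^p\,e^{-n}.\tag{2.4}
$$

*If the hypotheses hold on an open set of positions, then $G(\Lambda)-G_n$ is locally Lipschitz there and, almost everywhere,*

$$
\Big|\frac{\partial}{\partial\boldsymbol r_m}\big(G(\Lambda)-G_n\big)\Big|\le\big(2h_0r^p+4d\beta^{-1}L^{-1}\big)e^{-n}.\tag{2.5}
$$

*The same conclusions hold if (NS) is satisfied not by $h$ but by a self-adjoint interaction $h^0$ with $\|h^0\|\le h_0$ and $\beta\|h-h^0\|\le\frac12r^{-p}$.*

Since $n=N/\nu$, the convergence is exponential in the body-order. The potentials $w_nV$ are the same for all configurations satisfying (NS) with the given $r$, whether crystalline, defective or disordered.

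*Remark.* Expanding in fragments rather than atoms is an established practice, for example in the method of increments [16] and in numerical linked-cluster expansions [17]. Theorem 2.2 proves convergence for sufficiently large fragments of a fixed size.

### 2.4. Analyticity

Fix a grid of side $L$. Two distinct cells are *adjacent* if their closures meet. For a finite set $S$ of cells, let $\Lambda(S)$ be the set of atoms in these cells. For a function $f$ of subsystems, define

$$
\widehat f(S)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}f(\Lambda(S')).
$$

For an interaction $\Phi$, not necessarily self-adjoint, put $Z_Y(\Phi)=\operatorname{tr}e^{-\beta(H_Y+\Phi(Y))}$.

**Theorem 2.3.** *Let $H$ be given by a self-adjoint interaction of norm at most $h_0$ that satisfies (NS) for one $r\ge r_0$, and let $L=4r^{d+1}$. If $\beta\|\Phi\|\le r^{-p}$, then $Z_Y(\Phi)\neq0$ for every $Y\subset\Lambda$. Moreover, for every grid of side $L$ and every cell $b$,*

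$$
\sum_{S\ni b,\ |S|>2^d}e^{|S|}\,\big|\widehat{\log Z(\Phi)}(S)\big|\le1 .\tag{2.6}
$$

*The logarithm is the branch that is analytic in $\Phi$ and real at $\Phi=0$.*

**Corollary 2.4.** *Under the hypotheses of Theorem 2.2, and given the matrices $h_K$ and $\Psi_K$, a deterministic classical algorithm computes $G(\Lambda)$ to absolute error $\epsilon\le\frac12$ in $(|\Lambda|/\epsilon)^{C}$ arithmetic operations. It computes $O_\ell(\Lambda)$ in $\epsilon^{-C}$ operations. Here $C$ depends only on $d,N_{\rm b},r_{\rm c},\beta,h_0$ and $r$.*

*Remark.* These results also hold for quantum spin systems. In the proofs, replace the Majorana monomials by products of clock and shift unitaries and omit all parity signs.

### 2.5. Examples of nearsighted systems

**Proposition 2.5.** *Suppose every $h_K$ is a polynomial of degree at most two in the creation and annihilation operators. Then the left side of (2.1) is at most $Ce^{-r/C}\|A\|$, where $C$ depends only on $d,N_{\rm b},r_{\rm c}$ and $\beta h_0$.*

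Here $W$ need not be quadratic. Theorem 2.2 is therefore unconditional for all finite-range tight-binding models at every positive temperature. By its last sentence, it also covers their weakly interacting perturbations, with a threshold depending on $\beta$.

Condition (NS) is not a small-parameter condition. If $h$ involves only occupation numbers, those in $B_{2r}(\ell)$ commute with $H_Y+W$. Conditioning on them reduces (2.1) to a classical mixing estimate.

For instance, consider the nearest-neighbour Ising ferromagnet on $\mathbb Z^d$, $d\ge2$, with spins $\sigma_x=2n_x-1$. By monotone coupling and Griffiths' inequality, the left side of (2.1) is at most $Cr^d\|A\|$ times the magnetisation at the centre of a box of side comparable to $r$ with plus boundary conditions. This decays exponentially for all $\beta<\beta_{\rm c}$ [18]. For $\beta>\beta_{\rm c}$ the free energy is not analytic in the field, so the conclusion of Theorem 2.3 fails. In this example our hypothesis holds up to the phase transition.

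## 3. Conclusions and Discussion

For finite-range models at positive temperature, low body-order is a consequence of nearsightedness and does not depend on an independent-electron description.

### 3.1. Representation of atomic properties

In [3], rapid convergence is obtained by replacing the vacuum potentials with potentials adapted to the spectrum of the material. Theorem 2.2 shows that isolated clusters already carry the required information. What fails in Proposition 2.1 is the truncation by number of atoms, which separates terms that would cancel within a cell. The weights $w_n$ keep these terms together, and the only information about the material that they use is the length $L$.

### 3.2. Limitations

We assume (NS), and we do not verify it for a strongly interacting non-commuting model beyond perturbations of those in §2.5. Long-range interactions and zero temperature are not covered. The exponent $1/\nu$ is far from sharp: for independent electrons the rates of [3] are much better, and that work also allows exponentially decaying hopping.

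## 4. Proofs

### 4.1. Preliminaries

By rescaling we take $\beta=1$ in §§4.1–4.5 and §§4.7–4.8. Constants $C\geq 1$ depend only on $d,N_{\rm b},r_{\rm c},\beta h_0$ and may change from line to line. We take $r$ large in terms of these data, and put

$$
R=r^{d+1},\qquad L=4R .
$$

We write $\operatorname{Tr}$ for the ordinary trace and $\|\cdot\|_1$ for the trace norm.

#### 4.1.1. Imaginary time

For self-adjoint $H$, let $O(s)=e^{-sH}Oe^{sH}$. Hölder's inequality for Schatten norms gives

$$
\big|\langle O_1(s_1)\cdots O_m(s_m)\rangle_H\big|\le\prod_j\|O_j\|,\qquad 0\le s_1\le\dots\le s_m\le1 .\tag{4.1}
$$

We call such a product *time-ordered*. By cyclicity of the trace, its expectation is unchanged if all times are rotated on $\mathbb R/\mathbb Z$ and the factors are permuted cyclically to match.

#### 4.1.2. Real time

Let $\tau_t(A)=e^{itH}Ae^{-itH}$, where $H$ is given by a self-adjoint interaction of norm at most $h_0$. The fermionic Lieb–Robinson bound [19, Theorem 3.1] gives a constant $v\geq1$ such that, for $A\in\mathfrak A_X$ and $B\in\mathcal A_{X'}$,

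$$
\|[\tau_t(A),B]\|\le C|X|\,\|A\|\,\|B\|\,e^{v|t|-\operatorname{dist}(X,X')}.\tag{4.2}
$$

Counting the terms that contribute to nested commutators gives

$$
\|\operatorname{ad}_H^mA\|\le\|A\|\prod_{j=0}^{m-1}C(|X|+j)\le2^{|X|}(2C)^m\,m!\,\|A\| .
$$

Hence there is $a\in(0,1]$, depending only on the data, such that

$$
\|\tau_\zeta(A)\|\le2^{|X|+1}\|A\|\qquad\text{for }|\operatorname{Im}\zeta|\le a.\tag{4.3}
$$

#### 4.1.3. Cluster expansion

We use the Kotecký–Preiss theorem [20] in the following form.

*There is $\eta=\eta(d)>0$ with the following property. Suppose that $f(\emptyset)=1$, that $f(\Lambda(S))$ is multiplicative over the connected components of $S$, and that $|\widehat f(S)|\le\eta^{|S|}$ for all $S$. Then $f(\Lambda(S))\neq0$ for all $S$, and*

$$
\sum_{S\ni b}e^{|S|}\,|\widehat{\log f}(S)|\le1\qquad\text{for every cell }b.\tag{4.4}
$$

*The logarithm is analytic in the numbers $\widehat f(S)$, and real when they are real.*

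To obtain this form, note that $\widehat f$ is also multiplicative. Thus $f(\Lambda(S))=\sum_{S'\subset S}\widehat f(S')$ is the partition function of a gas of connected, mutually non-adjacent polymers. Apply [20] with both auxiliary functions equal to the size of the polymer. Then $\widehat{\log f}(S)$ is the sum of the truncated weights of the clusters whose union is $S$.

### 4.2. Adding one atom

For $x\in Y$ and $z\in[0,1]$, define

$$
h_{Y,x}=H_Y-H_{Y\setminus x},\qquad H_Y^{x,z}=H_{Y\setminus x}+z\,h_{Y,x},\qquad \mathsf m(Y,x,z)=\langle h_{Y,x}\rangle_{H^{x,z}_{Y\cap B_{3r}(x)}} .
$$

We have $\|h_{Y,x}\|\le C$, and $\mathsf m$ depends on $Y$ only through $Y\cap B_{3r}(x)$.

**Lemma 4.1.** *For every self-adjoint $W\in\mathcal A_{Y\setminus B_{2r}(x)}$,*

$$
\big|\langle h_{Y,x}\rangle_{H_Y^{x,z}+W}-\mathsf m(Y,x,z)\big|\le Cr^{-p}.
$$

*Proof.* We use Hastings' quantum belief propagation [21]; compare [14]. Write $A=h_{Y,x}$ and $H(z)=H_Y^{x,z}+W$. The function $f(t)=\frac2\pi\log\coth(\pi|t|/2)$ is a probability density with Fourier transform $\tanh(\xi/2)/(\xi/2)$. In an eigenbasis of $H(z)$ one finds

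$$
\partial_ze^{-H(z)}=-\tfrac12\{\Xi_z,e^{-H(z)}\},\qquad \Xi_z=\int f(t)\,e^{itH(z)}Ae^{-itH(z)}\,dt .
$$

Let $\partial_zT_z=-\frac12\Xi_zT_z$ with $T_1=1$. Then $e^{-H(z)}=T_ze^{-H(1)}T_z^*$ and $\|T_z^{\pm1}\|\le C$.

Define $\widetilde\Xi_z,\widetilde T_z\in\mathcal A_{Y\cap B_r(x)}$ in the same way, with $H^{x,z}_{Y\cap B_r(x)}$ in place of $H(z)$. Let $\widetilde\tau$ be the dynamics of this Hamiltonian. By Duhamel's formula, the two evolutions of $A$ differ by at most

$$
\int_{-|t|}^{|t|}\big\|\big[H(z)-H^{x,z}_{Y\cap B_r(x)},\widetilde\tau_u(A)\big]\big\|\,du .
$$

Only the terms that cross the boundary of $B_r(x)$ contribute. In particular, $W$ does not. By (4.2) and the exponential decay of $f$, we get $\|\Xi_z-\widetilde\Xi_z\|\le Ce^{-r/C}$. Hence $\|T_z-\widetilde T_z\|\le Ce^{-r/C}$, uniformly in $W$, and

$$
\langle A\rangle_{H(z)}=\frac{\langle\widetilde T_z^*A\widetilde T_z\rangle_{H_Y+W}}{\langle\widetilde T_z^*\widetilde T_z\rangle_{H_Y+W}}+O(e^{-r/C}).
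$$

The denominator is at least $1/C$. By (NS), the right side is within $Cr^{-p}$ of a number independent of $W$. The admissible choice $W=H_{Y\cap B_{3r}(x)}-H_Y$ gives $\mathsf m(Y,x,z)$. ∎

We now construct a strictly local approximation of $\log Z_Y$. Order the atoms, let $Y_{\le x}=\{y\in Y:y\le x\}$, and set

$$
\log\mathcal N_Y=-\sum_{x\in Y}\int_0^1\mathsf m(Y_{\le x},x,z)\,dz .\tag{4.5}
$$

We have $\log Z_Y-\log Z_{Y\setminus x}=-\int_0^1\langle h_{Y,x}\rangle_{H_Y^{x,z}}dz$. Lemma 4.1 therefore gives

$$
|\log Z_Y-\log\mathcal N_Y|\le Cr^{-p}|Y|.\tag{4.6}
$$

Define $e(Y,x)$ by

$$
\log\mathcal N_Y-\log\mathcal N_{Y\setminus x}=-\int_0^1\big(\mathsf m(Y,x,z)+e(Y,x)\big)\,dz .\tag{4.7}
$$

The left side depends only on $Y'=Y\cap B_{6r}(x)$, and hence so does $e$. Applying (4.6) to $Y'$ and $Y'\setminus x$, and Lemma 4.1 to $Y'$, we obtain

$$
|e(Y,x)|\le Cr^{d-p}.\tag{4.8}
$$

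### 4.3. Functionals satisfying a local KMS condition

Fix $x\in Y$ and $z\in[0,1]$, and put

$$
X=Y\cap B_R(x),\qquad X_0=Y\cap B_{2r}(x),\qquad H_\circ=H_X^{x,z}.
$$

Let $\tau$ be the dynamics of $H_\circ$. Let $\mathcal U$ be the set of the $4^{N_{\rm b}|X_0|}$ ordered monomials in the Majorana operators of $X_0$. These are homogeneous unitaries, and $U^*=\pm U$.

A *test function* is an entire function $g$ with $|g(t+is)|=O(e^{-t^2/2})$, locally uniformly in $s$. Put $U_g=\int g(t)\tau_t(U)\,dt$. A shift of contour gives $\tau_\zeta(U_g)=U_{g(\cdot-\zeta)}$.

A linear functional $\varphi$ on $\mathfrak A_X$ is *locally KMS*, with constant $C_0\ge1$, if it vanishes on odd operators, has norm at most $1$, and satisfies

$$
\big|\varphi(AU_g)-\varphi(U_{g(\cdot+i)}A)\big|\le e^{-R/C_0}\|A\|\int_0^1\!\!\int|g(t+is)|\,e^{|t|}\,dt\,ds\tag{4.9}
$$

for all $A\in\mathfrak A_X$, all $U\in\mathcal U$ and all test functions $g$. Positivity is not assumed.

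The next lemma is a quantitative relative of the equivalence between the KMS condition and local thermodynamic stability [22]. For positive states, the commutator used in Step 2 also appears in the work of Bergamaschi, Chen and Vazirani on metastability [23].

**Lemma 4.2.** *Let $\varphi$ be locally KMS, and let $r$ be large in terms of $C_0$ and the data. Then there are self-adjoint $W_1,\dots,W_4\in\mathcal A_{X\setminus X_0}$ and $\lambda_j\in\mathbb C$ with $\sum_j|\lambda_j|\le28$ such that*

$$
\Big\|\varphi-\sum_{j=1}^4\lambda_j\langle\,\cdot\,\rangle_{H_\circ+W_j}\Big\|\le e^{-R/C},
$$

*where $C$ may also depend on $C_0$.*

*Proof.* The functional $A\mapsto\overline{\varphi(A^*)}$ is again locally KMS. To see this, apply (4.9) to $A^*$, $U^*$ and the test function $\zeta\mapsto\overline{g(\bar\zeta+i)}$. It therefore suffices to treat

$$
\varphi(A)=\operatorname{Tr}(\rho A),\qquad \rho=\rho^*\in\mathcal A_X,\qquad\|\rho\|_1\le1,
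$$

using two Gibbs states of total weight at most $14$. The trace is over the Fock space of $X$, whose dimension $D$ satisfies $\log D\le CR^d$.

*Step 1: Smoothing.* Let $\kappa=R/(8C_0)$ and $g(t)=e^{-t^2}\sin(\kappa t)/(\pi t)$. Then

$$
\|\tau_\zeta(U_g)\|\le Ce^{2\kappa}\quad(|\operatorname{Im}\zeta|\le1),\qquad\|U_g-U\|\le C2^{|X_0|}e^{-a\kappa}.\tag{4.10}
$$

The first bound follows from $|g(t+is)|\le C\kappa e^{\kappa}e^{-t^2}$ for $|s|\le1$. For the second, move the contour to $\mathbb R-ia$ and split the sine into exponentials. Then move the part containing $e^{i\kappa t}$ to $\mathbb R+ia$. The residue at $0$ is $U$, and (4.3) bounds the two remaining integrals.

Replace $\rho$ by $\rho+e^{-R}D^{-1}\operatorname{sgn}\rho$, where $\operatorname{sgn}0=1$. This changes $\rho$ by $e^{-R}$ in trace norm. Now $\rho$ is even and invertible, $\|\rho\|_1\le2$, and $\|\log|\rho|\|\le CR^d$. Applying (4.9) to the translates of $g$ gives

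$$
\|\tau_t(U_g)\rho-\rho\,\tau_{t-i}(U_g)\|_1\le\delta e^{|t|},\qquad\delta=Ce^{2\kappa-R/C_0}.\tag{4.11}
$$

*Step 2: An almost periodic function is almost constant.* Let $\Pi$ be the negative spectral projection of $\rho$. For either choice of sign put $\mathsf L=\log|\rho|\pm i\pi\Pi$, so that $e^{\mathsf L}=\rho$. Define

$$
F(\zeta)=e^{\zeta\mathsf L}\,\tau_{-i\zeta}(U_g)\,e^{(1-\zeta)\mathsf L}.
$$

By Hölder's inequality, $\|F(\zeta)\|_1\le Ce^{2\kappa+\pi|\operatorname{Im}\zeta|}$ for $0\le\operatorname{Re}\zeta\le1$. Likewise $\|F''\|_1\le CR^{2d}e^{2\kappa}$ on $[0,1]$. By (4.11),

$$
\|F(1+it)-F(it)\|_1\le\delta e^{(\pi+1)|t|}.
$$

For $0<y\le\frac12$, integrate $\pi^2F(\zeta)/\sin^2\pi(\zeta-y)$ around the strip. The kernel is $1$-periodic and decays like $e^{-2\pi|\operatorname{Im}\zeta|}$, so

$$
F'(y)=\frac\pi2\int\frac{F(1+it)-F(it)}{\sin^2\pi(it-y)}\,dt .
$$

Since $|\sin\pi(it-y)|^2=\sin^2\pi y+\sinh^2\pi t$, this gives $\|F'(y)\|_1\le C\delta/y$. Choosing $y=e^{-R/(2C_0)}$ and using the bound on $F''$, we find

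$$
\|[\mathsf L+H_\circ,U_g]\rho\|_1=\|F'(0)\|_1\le CR^{2d}e^{-R/(4C_0)}.
$$

We have $\|\mathsf L+H_\circ\|\le CR^d$ and $|X_0|\le Cr^d=CR/r$. By (4.10), we may therefore replace $U_g$ by $U$ with an error at most $e^{-R/C}$. Taking the sum and the difference of the estimates for the two signs yields

$$
\big\|[\log|\rho|+H_\circ,U]\,|\rho|\big\|_1+\big\|[\Pi,U]\,|\rho|\big\|_1\le e^{-R/C}.
$$

Write $\rho=3\varrho_1-2\varrho_2$, where $\varrho_1=|\rho|$ and $\varrho_2=|\rho|(1+\Pi)$. Both are even and positive definite, with traces at most $2$ and $4$ respectively. Since $\log\varrho_2=\log|\rho|+\Pi\log2$, each $\varrho\in\{\varrho_1,\varrho_2\}$ satisfies

$$
\|[\log\varrho+H_\circ,U]\,\varrho\|_1\le\delta':=e^{-R/C}\qquad\text{for all }U\in\mathcal U.\tag{4.12}
$$

*Step 3: Construction of the boundary condition.* Let $\mathbb E(A)=|\mathcal U|^{-1}\sum_{U\in\mathcal U}UAU^*$. On $\mathcal A_X$ this is the trace-preserving orthogonal projection onto $\mathcal A_{X\setminus X_0}$.

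Let $\sigma$ minimise $\operatorname{Tr}\sigma(H_\circ+\log\sigma)$ among even $\sigma\ge0$ with $\mathbb E\sigma=\mathbb E\varrho$. The minimiser is positive definite, because at a singular $\sigma$ the derivative in the direction of $\varrho$ is $-\infty$. The Lagrange condition then gives $\sigma=e^{-H_\circ-W}$ for some self-adjoint $W\in\mathcal A_{X\setminus X_0}$.

Put $M=\log\varrho+H_\circ$ and

$$
\Theta=M-\mathbb EM=|\mathcal U|^{-1}\sum_{U}U^*[U,M].
$$

Then $\|\Theta\|\le CR^d$, and $\|\Theta\varrho\|_1\le\delta'$ by (4.12). As $\mathbb EM$ commutes with $\mathcal U$, we have $\Theta U=[M,U]+U\Theta$. Hence $\|\Theta U\varrho\|_1\le2\delta'$. Moreover,

$$
\sigma\le\sum_UU\sigma U^*=\sum_UU\varrho U^*,\qquad\text{so that}\qquad\operatorname{Tr}(\sigma\Theta^2)\le2|\mathcal U|\,\|\Theta\|\,\delta' .
$$

The operators $\log\varrho-\log\sigma$ and $\Theta$ differ by an element of $\mathcal A_{X\setminus X_0}$, and $\varrho-\sigma$ is orthogonal to this algebra. Also $\operatorname{Tr}\sigma=\operatorname{Tr}\varrho\le4$. By the inequalities of Pinsker and Cauchy–Schwarz,

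$$
\tfrac14\|\varrho-\sigma\|_1^2\le\operatorname{Tr}(\varrho-\sigma)(\log\varrho-\log\sigma)=\operatorname{Tr}(\varrho-\sigma)\Theta\le\delta'+\big(8|\mathcal U|\,\|\Theta\|\,\delta'\big)^{1/2}.
$$

Since $\log|\mathcal U|\le CR/r$, the right side is at most $e^{-R/C}$ for large $r$. Thus each $\varrho_j$ is within $e^{-R/C}$ of $\operatorname{Tr}\varrho_j$ times a Gibbs state of the required form. ∎

### 4.4. Products of centred observables

Let $x_1,\dots,x_k\in Y$ have mutual distances greater than $3R$, and let $z\in[0,1]^k$. Define

$$
\mathsf H(z)=H_{Y\setminus\{x_1,\dots,x_k\}}+\sum_iz_ih_{Y,x_i},\qquad D_i=h_{Y,x_i}-\mathsf m(Y,x_i,z_i)-e(Y,x_i).\tag{4.13}
$$

In this subsection, expectations and imaginary times refer to $\mathsf H=\mathsf H(z)$.

**Lemma 4.3.** *There is a constant $C_1$ such that the following holds with $\theta=C_1r^{d-p}$. Let $I\subset\{1,\dots,k\}$, and let $O_1,\dots,O_m$ be homogeneous operators supported outside $\bigcup_{i\in I}B_R(x_i)$. Then any time-ordered product containing each $D_i$, $i\in I$, and each $O_j$ exactly once has expectation of modulus at most $\theta^{|I|}\prod_j\|O_j\|$.*

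*Proof.* We use induction on $|I|$, simultaneously for all $m$. The case $I=\emptyset$ is (4.1).

Let $i\in I$. We may assume that the $O_j$ are non-zero and that an even number of them are odd, since otherwise the expectation vanishes. Rotate the times so that the product reads $D_i\mathsf P$, with $D_i$ at time $0$. Use the notation of §4.3 with $x=x_i$ and $z=z_i$, and define

$$
\varphi(A)=\mathsf b^{-1}\langle A\,\mathsf P\rangle\quad(A\in\mathfrak A_X),\qquad\mathsf b=\theta^{|I|-1}\prod_j\|O_j\| .
$$

This functional vanishes on odd operators. The induction hypothesis, with $A$ as an additional factor, gives $\|\varphi\|\le1$. We claim that $\varphi$ is locally KMS.

Let $A\in\mathfrak A_X$ be homogeneous, and let $B$ be homogeneous and supported within distance $r_{\rm c}$ of $X$. Split $\mathsf P=\mathsf P_{<s}\mathsf P_{\ge s}$ at time $s$, and put

$$
\varphi_s(A,B)=\pm\,\mathsf b^{-1}\langle A\,\mathsf P_{<s}\,B(s)\,\mathsf P_{\ge s}\rangle .
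$$

The sign is negative exactly when $B$ and $\mathsf P_{<s}$ are both odd. Both $A$ and $B$ are supported outside the balls $B_R(x_{i'})$ with $i'\ne i$. The induction hypothesis, with two additional factors, therefore gives

$$
|\varphi_s(A,B)|\le\|A\|\,\|B\|.\tag{4.14}
$$

Now let $B\in\mathfrak A_X$. It commutes or anticommutes with each operator inserted in $\mathsf P$, according to parity. Hence $s\mapsto\varphi_s(A,B)$ is continuous and piecewise smooth. Its end values are $\varphi(AB)$ at $s=0$ and, by cyclicity, $\varphi(BA)$ at $s=1$. Its derivative is $-\varphi_s(A,[\mathsf H,B])$.

For $U\in\mathcal U$, the function $f(t,s)=\varphi_s(A,\tau_t(U))$ thus satisfies the approximate Cauchy–Riemann equation

$$
\partial_sf-i\partial_tf=-\varphi_s\big(A,[\mathsf H-H_\circ,\tau_t(U)]\big).\tag{4.15}
$$

Only the terms of $\mathsf H$ that cross the boundary of $B_R(x_i)$ contribute to this commutator. They lie at distance at least $R/2$ from $X_0$. By (4.2),

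$$
\|[\mathsf H-H_\circ,\tau_t(U)]\|\le CR^d\min\{1,r^de^{v|t|-R/2}\}\le e^{|t|-R/C_0},
$$

where $C_0$ depends only on the data.

Multiply (4.15) by $g(t+is)$ and integrate over $\mathbb R\times[0,1]$. Integration by parts and (4.14) give (4.9) for homogeneous $A$. For general $A$, only the component with the parity of $U$ contributes, and its norm is at most $\|A\|$. This proves the claim.

Finally, apply Lemma 4.2, and then Lemma 4.1 to the subsystem $X$. Since $\mathsf m(X,x_i,z_i)=\mathsf m(Y,x_i,z_i)$, we obtain with (4.8) that

$$
|\varphi(D_i)|\le Cr^{-p}+Ce^{-R/C}+Cr^{d-p}\le C_1r^{d-p}.
$$

The constant does not depend on $I$, $m$ or $\theta$, so the induction closes. ∎

### 4.5. Analyticity

*Proof of Theorem 2.3.* Put $f(Y)=Z_Y(\Phi)/\mathcal N_Y$. The normalised trace factorises on even operators with disjoint supports, and $L>6r\geq r_{\rm c}$. Hence $f(\Lambda(S))$ is multiplicative over the components of $S$. We shall prove that

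$$
|\widehat f(S)|\le\big(Cr^{-1/6^d}\big)^{|S|}.\tag{4.16}
$$

Define

$$
F(Y,Y')=\mathcal N_Y^{-1}\operatorname{tr}e^{-H_Y-\Phi(Y')},
$$

and let $\widehat F(S_1,S_2)$ be its transform in both arguments. Since $f(Y)=F(Y,Y)$, Möbius inversion gives

$$
\widehat f(S)=\sum_{S_1\cup S_2=S}\widehat F(S_1,S_2).
$$

This sum has $3^{|S|}$ terms. Fix one of them.

*Step 1: Reduction to single atoms.* Among the cells of $S_1$ that are neither in $S_2$ nor adjacent to it, choose a largest class $S_0$ whose lattice coordinates agree modulo $2$. Its cardinality $k$ satisfies

$$
|S|\le2^dk+3^d|S_2|\le6^d\big(k+2^{-d}|S_2|\big).\tag{4.17}
$$

Expand the differences over $S_1\setminus S_0$ into at most $2^{|S|}$ terms. For each cell of $S_0$, write the effect of adding the cell as a telescoping sum in which its atoms are added one at a time.

This expresses $\widehat F(S_1,S_2)$ as a signed sum of at most $2^{|S|}(CL^d)^k$ terms. Each is a mixed difference with respect to the presence of $k$ atoms $x_1,\dots,x_k$ of some $Y\subset\Lambda(S_1)$, transformed over $S_2$ in the second argument. The $x_i$ lie at distance at least $L=4R$ from each other and from $\Lambda(S_2)$.

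*Step 2: Interpolation.* Take $\mathsf H(z)$ and $D_i$ from (4.13), and set

$$
\log\mathcal N(z)=\log\mathcal N_{Y\setminus\{x_1,\dots,x_k\}}-\sum_i\int_0^{z_i}\big(\mathsf m(Y,x_i,t)+e(Y,x_i)\big)\,dt .
$$

The increments (4.7) are local. Hence, for $z\in\{0,1\}^k$, both $\mathsf H(z)$ and $\mathcal N(z)$ agree with the quantities of the corresponding subsystem. The mixed difference is therefore the integral over $z\in[0,1]^k$ of

$$
\partial_{z_1}\cdots\partial_{z_k}\big(\mathcal N(z)^{-1}\operatorname{tr}e^{-\mathsf H(z)-\Phi(Y')}\big).
$$

By the Duhamel and Dyson expansions, this derivative equals

$$
\frac{\operatorname{tr}e^{-\mathsf H(z)}}{\mathcal N(z)}\sum_{m\ge0}\frac{(-1)^{k+m}}{m!}\sum_{K_1,\dots,K_m\subset Y'}\int_{[0,1]^{k+m}}\Big\langle\mathcal T\prod_{i=1}^kD_i(s_i)\prod_{j=1}^m\Phi_{K_j}(t_j)\Big\rangle_{\mathsf H(z)}ds\,dt,\tag{4.18}
$$

where $\mathcal T$ denotes time ordering.

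*Step 3: Estimates.* Moving from $z$ to $(1,\dots,1)$ changes the logarithm of the prefactor in (4.18) by at most $Ck$. By (4.6) and $L^dr^{-p}\le1$, the prefactor is thus at most $C^{|S|}$.

The transform over $S_2$ retains exactly those terms for which $K_1\cup\dots\cup K_m$ occupies the set of cells $S_2$. Each $K_j$ with $\Phi_{K_j}\ne0$ meets at most $2^d$ cells, so $m\ge2^{-d}|S_2|$. Also

$$
\sum_{K\subset\Lambda(S_2)}\|\Phi_K\|\le CL^dr^{-p}|S_2|\le|S_2|/r .
$$

Lemma 4.3 now yields

$$
|\widehat F(S_1,S_2)|\le C^{|S|}(CL^d\theta)^k\sum_{m\ge2^{-d}|S_2|}\frac{(|S_2|/r)^m}{m!}\le C^{|S|}\,r^{-k-2^{-d}|S_2|}.
$$

In the last step we used $L^d\theta\le Cr^{d(d+1)+d-p}=C/r$. Together with (4.17), this proves (4.16).

*Step 4: Conclusion.* Choose $r_0$ so large that all the preceding estimates hold and $Cr_0^{-1/6^d}\le\eta(d)$. By §4.1.3, $Z_\Lambda(\Phi)\ne0$ and (4.4) holds.

Each summand in (4.5) depends only on the atoms in a ball of radius $3r$, and such a ball meets at most $2^d$ cells. Hence $\widehat{\log\mathcal N}(S)=0$ for $|S|>2^d$, and (4.4) gives (2.6). Since (NS) is inherited by subsystems, the same argument shows that $Z_Y(\Phi)\ne0$ for every $Y$. ∎

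### 4.6. Body-ordered approximation

*Proof of Theorem 2.2.* We treat the general case, applying Theorem 2.3 to $h^0$ with $\Phi=h-h^0$. Fix a grid. By (2.2), $\widehat G(S)$ is the sum of $V(\boldsymbol u_K)$ over the clusters $K$ that occupy exactly the cells $S$. The error made by retaining only clusters that occupy at most $n$ cells is therefore

$$
\mathcal E=\sum_{|S|>n}\widehat G(S).
$$

Only sets of occupied cells contribute, and there are at most $|\Lambda|$ such cells. Thus (2.6) gives $|\mathcal E|\le\beta^{-1}|\Lambda|e^{-n}$. The average of $\mathcal E$ over the grid is $G(\Lambda)-G_n$, which proves the first bound in (2.4).

For a local observable, we have

$$
O_\ell(Y)=-\beta^{-1}\partial_\zeta\log Z_Y(\Phi+\zeta\Psi)\big|_{\zeta=0}.
$$

Moreover $\widehat O_\ell(S)=0$ unless $S$ contains the cell of $\ell$. Estimate (2.6) holds for $|\zeta|\le r^{-p}/(2\beta h_0)$, so Cauchy's formula gives

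$$
\sum_{|S|>n}|\widehat O_\ell(S)|\le2h_0r^pe^{-n}.\tag{4.19}
$$

Averaging over the grid proves the second bound in (2.4).

For (2.5), move atom $m$ along a short segment of length $\delta$. The directional derivative of $G(Y)$ is the local observable at $m$ with $\Psi_K=\partial h_K$. While $m$ stays in one cell, (4.19) therefore bounds the derivative of $\mathcal E$.

When $m$ passes from a cell $b$ to a cell $b'$, only the terms with $S\cap\{b,b'\}\neq\emptyset$ change. By (2.6), the jump of $\mathcal E$ is at most $4\beta^{-1}e^{-n}$. The expected number of such crossings is at most $d\delta/L$. Averaging gives (2.5). ∎

*Proof of Corollary 2.4.* Use one fixed grid. By additivity, $\widehat G(S)$ and $\widehat O_\ell(S)$ vanish unless $S$ is connected. The connected sets of at most $n$ cells that contain a given cell can be listed in $C^n$ operations.

Each such set requires at most $2^n$ matrix exponentials, of dimension at most $2^{N_{\rm b}\nu n}$ and with exponent of norm at most $Cn$. Taylor series evaluate these to accuracy $C^{-n}$ in $e^{O(n)}$ operations. Take $n=O(\log(|\Lambda|/\epsilon))$ for $G$, and $n=O(\log(1/\epsilon))$ for $O_\ell$. ∎

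### 4.7. Independent electrons

*Proof of Proposition 2.5.* We may assume $r\geq 2r_{\rm c}$. Let $c_j$ be the Majorana operators of $Y$, with $\{c_j,c_k\}=2\delta_{jk}$. Up to a constant, $H_Y=\frac14\sum_{j,k}\mathsf h_{jk}c_jc_k$. The matrix $\mathsf h$ is Hermitian, antisymmetric, bounded and of range $r_{\rm c}$.

Introduce a second copy of the system, with operators $c_j'$ and Hamiltonian $H_Y'$. Let $\langle\cdot\rangle$ be the Gibbs state of $H_Y+W+H_Y'$. Write $\partial_j$ and $\partial_j'$ for the graded commutators with $c_j$ and $c_j'$. Let $\mathcal J$ be the set of Majorana indices of $Y\cap B_r(\ell)$.

*Step 1: An approximate Wick rule.* Let $B$ be odd and supported in the two copies of $Y\cap B_r(\ell)$. Put $u_j(s)=\langle B\,c_j(s)\rangle$. Then

$$
|u_j(s)|\le\|B\|,\qquad u_j(1)=\langle c_jB\rangle,\qquad u_j(0)+u_j(1)=\langle\partial_jB\rangle .
$$

The last expression vanishes for $j\notin\mathcal J$.

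Let $\chi$ be the indicator of the indices in $B_{2r}(\ell)$. The corresponding $c_j$ commute with $W$, so $\partial_s(\chi u)=\mathsf h\chi u+[\chi,\mathsf h]u$. Solving this equation with the boundary condition above gives

$$
\chi u(1)=\mathsf M\,\langle\partial B\rangle+\int_0^1\frac{e^{(1-s)\mathsf h}}{1+e^{\mathsf h}}\,[\chi,\mathsf h]u(s)\,ds,\qquad\mathsf M=(1+e^{-\mathsf h})^{-1}.
$$

The function of $\mathsf h$ in the integral is analytic and bounded near the spectrum, uniformly in $s$. By polynomial approximation, its matrix elements decay exponentially. The vector $[\chi,\mathsf h]u$ is supported within distance $r_{\rm c}$ of the boundary of $B_{2r}(\ell)$. Hence, for $j\in\mathcal J$,

$$
\langle c_jB\rangle=\sum_{k\in\mathcal J}\mathsf M_{jk}\langle\partial_kB\rangle+O(e^{-r/C}\|B\|).\tag{4.20}
$$

The same holds with $c_j'$ and $\partial_k'$. Antisymmetry of $\mathsf h$ gives $\mathsf M+\mathsf M^{\rm T}=1$.

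*Step 2: Rotation between the copies.* Let $J=\frac12\sum_{j\in\mathcal J}c_jc_j'$ and $A_t=e^{tJ}Ae^{-tJ}$. The operator $e^{tJ}$ is unitary, and $A_{\pi/2}$ is the copy of $A$. Thus $\langle A_0\rangle=\langle A\rangle_{H_Y+W}$ and $\langle A_{\pi/2}\rangle=\langle A\rangle_{H_Y}$.

Since $A_t$ is even,

$$
[c_jc_j',A_t]=c_j\,\partial_j'A_t-c_j'\,\partial_jA_t+\partial_j'\partial_jA_t .
$$

Using (4.20) and $\partial_k'\partial_j=-\partial_j\partial_k'$, we find

$$
2\frac d{dt}\langle A_t\rangle=\sum_{j,k\in\mathcal J}(\mathsf M_{jk}+\mathsf M_{kj}-\delta_{jk})\langle\partial_k\partial_j'A_t\rangle+O(r^de^{-r/C}\|A\|).
$$

The sum vanishes. Integration over $t\in[0,\pi/2]$ completes the proof. ∎

### 4.8. Divergence of the vacuum cluster expansion

*Proof of Proposition 2.1.* Take $d=N_{\rm b}=1$. Place backbone atoms $i$ at the points $3i$, and bridging atoms $i',i''$ at $3i+1,3i+2$. With $\sigma_i=2n_i-1$, set

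$$
h_{\{i\}}=-b\sigma_i,\qquad h_{\{i,i+1,i'\}}=h_{\{i,i+1,i''\}}=-J\sigma_i\sigma_{i+1},\qquad h_{\{i,i+1,i',i''\}}=J\sigma_i\sigma_{i+1},
$$

where $J,b>0$. A bond is present exactly when both backbone atoms and at least one bridging atom are present. Every $H_Y$ is therefore a union of Ising chains with coupling $J$ and field $b$. Conditioning as in §2.5 and using the transfer matrix shows that (NS) holds for all large $r$.

An open chain of $k$ spins has partition function $\alpha_+\lambda_+^k+\alpha_-\lambda_-^k$, where $\alpha_\pm>0$ and $0<\lambda_-<\lambda_+$. The ratio $q=\lambda_-/\lambda_+$ tends to $\tanh J$ as $b\to0$, so we can arrange $q>1/3$.

Let $f_k$ be the logarithm of this partition function. For $k\ge3$, the second difference $v_k=f_k-2f_{k-1}+f_{k-2}$ is positive by strict convexity, and $v_k\ge cq^k$ for some $c>0$. Let $y$ denote the indicator of $Y$. Up to terms involving at most four atoms,

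$$
-G(Y)=\sum_{I}v_{|I|}\prod_{i\in I}y_i\prod_{\{i,i+1\}\subset I}\big(y_{i'}+y_{i''}-y_{i'}y_{i''}\big),
$$

where $I$ runs over the backbone intervals of length at least three.

The coefficient of $\prod_{\ell\in K}y_\ell$ in this expression is $-V(\boldsymbol u_K)$. A cluster with $k$ backbone atoms and $j$ doubly bridged bonds has $|K|=2k-1+j$ and coefficient $(-1)^jv_k$. The sign thus depends only on $|K|$, and there is no cancellation within a given body-order $N\ge5$.

Each interval of length $k$ gives $3^{k-1}$ clusters, all of size at most $3k$. Hence $\sum_{N\le3k}|a_N|\ge c'(3q)^k$ for some $c'>0$. It follows that $\limsup_N|a_N|^{1/N}\ge(3q)^{1/3}>1$. ∎
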